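# A short proof of the Mayboroda–Maz'ya estimates for the polyharmonic Green function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the pointwise estimates for the Dirichlet Green function of $(-\Delta)^m$ and its regular part in an arbitrary bounded open subset of $\mathbb R^n$, $2\le n\le 2m+1$. Odd and even dimensions are treated together, and we obtain boundary decay in both variables at once. One of the six inequalities in the original theorem is false as printed. We disprove it and prove it with the correct logarithm.

## 1. Introduction

Let $2\le n\le 2m+1$ and let $\Omega\subset\mathbb R^n$ be bounded and open. Put $D=\operatorname{diam}\Omega$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Let $G$ be the Green function of $(-\Delta)^m$ in $\mathring W^{m,2}(\Omega)$. We use the following notation.

| | $n$ odd | $n$ even |
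|---|---|---|
| $\varepsilon$ | $1$ | $0$ |
| $\Phi(r)$ | $1/r$ | $\log(1+D/r)$ |
| fundamental solution $\Gamma_a(z)$ | $C_{m,n}\lvert z\rvert^{2m-n}$ | $C_{m,n}\lvert z\rvert^{2m-n}\log(a/\lvert z\rvert)$ |

The function $\Phi$ decreases, and $\Phi(r/2)\le2\Phi(r)$. Set
$$\lambda=m-\frac{n-\varepsilon}2\in\{0,\dots,m-1\},\qquad S(x,y)=G(x,y)-\Gamma_D(x-y).$$
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $m$ and $n$.

**Theorem 1.** *For $x,y\in\Omega$ and $0\le i,j\le\lambda$, put*
$$\rho=\max\{d(x),d(y),|x-y|\},\qquad W=\Big(\frac{d(x)}\rho\Big)^{\lambda-i}\Big(\frac{d(y)}\rho\Big)^{\lambda-j},\qquad F(r)=r^{2\lambda-i-j}\Phi(r).$$
*Then*
$$|\nabla_x^i\nabla_y^jS(x,y)|\le CF(\rho),\tag{1}$$
$$|\nabla_x^i\nabla_y^jG(x,y)|\le CW\big(F(\rho)+F(|x-y|)\big)\qquad(x\ne y).\tag{2}$$

### Relation to the theorem of Mayboroda and Maz'ya

Let $q=2m-n-i-j$ and
$$\mu=\min\Big\{1,\Big(\frac{d(x)}{|x-y|}\Big)^{\lambda-i},\Big(\frac{d(y)}{|x-y|}\Big)^{\lambda-j}\Big\}.$$
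Since $\min\{|x-y|/d(x),\,|x-y|/d(y),\,1\}=|x-y|/\rho$, the six inequalities of [1, Theorem 3.1] read as follows.

- **(a)** For $n$ odd and $q\le0$: $\;|\nabla_x^i\nabla_y^jG|\le C\mu|x-y|^q$.
- **(b)** For $n$ odd and $q\ge0$: $\;|\nabla_x^i\nabla_y^jG|\le C\mu\rho^q$.
- **(c), (d)** For $n$ odd and $q\le 0$, respectively $q\ge0$: $\;|\nabla_x^i\nabla_y^jS|\le C\rho^q$.
- **(e)** For $n$ even: $\;|\nabla_x^i\nabla_y^jS|\le C\rho^q\log(1+D/\rho)$.
- **(f)** For $n$ even: $\;|\nabla_x^i\nabla_y^jG|\le C\mu\rho^q\log\big(1+\min\{d(x),d(y)\}/|x-y|\big)$.

We have $W\le\mu$. For odd $n$, $F(r)=r^q$. For even $n$, $F(r)=r^q\log(1+D/r)$ and $q\ge0$. So Theorem 1 contains (a)–(e).

**Inequality (f) is false.** Take $m=1$, $n=2$ and the punctured unit disc. A point has zero capacity, so $G$ is the Green function of the disc, and $G(x,-x)\to\infty$ as $x\to0$. But (f) would bound it by $C\log\frac32$. The case $i=j=\lambda$ of (f) is repeated in Theorem 1.2 of the arXiv version of [2].

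In place of (f), Theorem 1 gives
$$|\nabla_x^i\nabla_y^jG(x,y)|\le CW\rho^q\log\Big(1+\frac D{|x-y|}\Big).\tag{f$'$}$$
Section 5 shows that (f) fails for every admissible $m,n,i,j$, and that the logarithm in (f′) has the right order. It also shows that $D$ can be removed if one assumes the Hardy inequality used in [1].

### Previous work and what is new

For arbitrary domains, Maz'ya estimated $G$ itself when $n=2m,2m+1,2m+2$, and when $m=2$, $n=7$; see [4]. Mayboroda and Maz'ya estimated its derivatives for $m=2$, $n=3$ in [3], and for $2\le n\le 2m+1$ in [1]. Li [5] has shown that the uniform bound $|G|\le C|x-y|^{2m-n}$ fails for $m=2$, $n\ge9$ and for $m\ge3$, $n\ge2m+3$.

The only proof of the general theorem known to me is that of [1]. It quotes its two key propositions from the 68-page paper [2]. There, positivity of $(-\Delta)^m$ with a power weight is proved through recurrences in the degree of the spherical harmonics. Finer weights are then built from fundamental solutions of ordinary differential operators of order $2m$. This requires a positivity-preservation argument and separate constructions according to parity. The passage to $G$ uses the Kelvin transform.

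Our proof uses no result of [1] or [2]. It replaces these arguments by three steps.

1. **An angle count** proves positivity with the power weight (Lemma 2).
2. **A smoothed step or ramp** replaces the finer weights (Lemma 3). The resulting quadratic form need not be positive, because the first step controls its error terms.
3. **The Cauchy–Schwarz inequality for a reproducing kernel** turns one estimate for polyharmonic functions (Proposition 4) into all the estimates for $G$ and $S$. It gives the product $W$ instead of the minimum $\mu$.

Logarithmic coordinates, the power weight, and testing the equation with a weighted copy of the solution come from [2–4]. For odd $n$, Lemma 2 is a version of [2, Theorem 2.1] with a new proof. Positivity with power weights was also studied by Eilertsen [6]. Comparing Green functions of nested sets by Hilbert space arguments is classical: see [7] for reproducing kernels, and [8], which follows an idea of Nehari.

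### Conventions

Functions are real-valued. For a bounded open set $U$, let $H(U)=\mathring W^{m,2}(U)$. This is the completion of $C_0^\infty(U)$ for the inner product
$$[u,w]=\int\nabla^mu\cdot\nabla^mw=\int w\,(-\Delta)^mu,\qquad \|u\|^2=[u,u].$$
We extend functions by zero. If $U\subset\Omega$, then $H(U)$ is a closed subspace of $H(\Omega)$. A function $u\in H(\Omega)$ is $m$-harmonic in $U$ exactly when $u\perp H(U)$.

The Green function $G_U$ is the kernel of the symmetric operator $\mathcal G_U:C_0^\infty(U)\to H(U)$ defined by $[\mathcal G_Uf,w]=\int fw$ for $w\in H(U)$. The difference $G_U(x,y)-\Gamma_a(x-y)$ is smooth on $U\times U$, since the elliptic operator $\Delta_x^m+\Delta_y^m$ annihilates it.

Besides this smoothness, the only elliptic theory we use is the interior estimate
$$|\nabla^lu(x)|^2\le C_l\,r^{-n-2l}\int_{B(x,r)}u^2\qquad\text{if }\Delta^mu=0\text{ in }B(x,r).\tag{3}$$
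We write $B_r=B(0,r)$.

## 2. A weighted inequality

For $u\in C_0^\infty(\mathbb R^n\setminus\{0\})$, write
$$u(e^t\omega)=e^{\lambda t}v(t,\omega),\qquad v(t,\omega)=\sum_Yg_Y(t)Y(\omega).$$
Here $Y$ runs over an orthonormal basis of spherical harmonics on $S^{n-1}$, and $k$ will denote the degree of $Y$.

Apply the formula $-\Delta(r^\gamma Y)=(k-\gamma)(k+n-2+\gamma)r^{\gamma-2}Y$ a total of $m$ times. Listing the second factors in reverse order and using $2\lambda=2m-n+\varepsilon$, we get $(-\Delta)^m(r^{\lambda+X}Y)=L_k(X)\,r^{\lambda+X-2m}Y$, where
$$L_k(X)=\prod_{a\in A_k}(a-X)(a+\varepsilon+X),\qquad A_k=\{k-\lambda+2l:\ 0\le l\le m-1\}.$$
Hence, for every smooth function $\chi$ on $\mathbb R$,
$$\big[u,\ |z|^{-\varepsilon}\chi(\log|z|)\,u\big]=\sum_Y\int_{\mathbb R}\chi\,g_Y\,L_k(\partial_t)g_Y\,dt.\tag{4}$$

Each factor of $L_k$ equals $a(a+\varepsilon)-\varepsilon X-X^2$. The numbers $a(a+\varepsilon)$ are nonnegative integers. At most one of them vanishes, since all $a\in A_k$ have the same parity. Therefore
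$$L_k(X)=\sum_{l=0}^m\sigma_l\,(-\varepsilon X-X^2)^l,\qquad \sigma_l=\sigma_l(k)\ge0,\quad\sigma_1\ge1.\tag{5}$$

**Lemma 2.** *Let $b=\max\{k-\lambda,0\}$. For all $\xi\in\mathbb R$,*
$$\operatorname{Re}L_k(\mathrm i\xi)\ge\frac1{2m}\,(b^2+\xi^2)\big((b+1)^2+\xi^2\big)^{m-1}.$$

*Proof.* Every integer $a\ge k-\lambda$ other than $b$ satisfies $|a|\ge b+1$. This settles the case of even $n$, where $L_k(\mathrm i\xi)=\prod_{a\in A_k}(a^2+\xi^2)$. For odd $n$ it gives
$$|L_k(\mathrm i\xi)|=\prod_{a=k-\lambda}^{k-\lambda+2m-1}|a+\mathrm i\xi|\ge|b+\mathrm i\xi|\,|b+1+\mathrm i\xi|^{2m-1}.$$

It remains to bound the argument. By symmetry and continuity we may assume $\xi>0$. The factor $(a-\mathrm i\xi)(a+1+\mathrm i\xi)$ is a positive multiple of $(a+1+\mathrm i\xi)/(a+\mathrm i\xi)$. Its argument is therefore minus the angle subtended by the segment $[a,a+1]$ at the point $-\mathrm i\xi$.

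If $a<0$, replace this segment by its mirror image $[-a-1,-a]$. This preserves the angle and changes the parity of the left endpoint. We thus obtain $m$ *distinct* unit segments with integer endpoints, all contained in $[b,N]$, where $N=b+2m$.

The sum $\Theta$ of their angles is at most the angle subtended by $[b,N]$, which is acute. Since $b\le N\le2m(b+1)$,
$$\cos\Theta\ge\frac{bN+\xi^2}{|b+\mathrm i\xi|\,|N+\mathrm i\xi|}\ge\frac{|b+\mathrm i\xi|}{2m\,|b+1+\mathrm i\xi|}.$$
Now use $\operatorname{Re}L_k(\mathrm i\xi)=|L_k(\mathrm i\xi)|\cos\Theta$. ∎

For $g\in C_0^\infty(\mathbb R)$, put $E_k(g)=\int g\,L_k(\partial_t)g\,dt$. Lemma 2 and Plancherel's theorem give
$$(1+k)^{2m-2l}\int(g^{(l)})^2\,dt\le CE_k(g)\qquad\text{for }1\le l\le m,\text{ and also for }l=0\text{ if }k>\lambda.\tag{6}$$
For $k\le\lambda$ this does not control $g$ itself. The next lemma supplies that control.

**Lemma 3.** *Let $\tau<s$. There is a function $\chi\in C^\infty(\mathbb R)$, vanishing in a neighbourhood of $[s,\infty)$, such that for all $k\ge0$ and $g\in C_0^\infty(\mathbb R)$,*
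$$g(\tau)^2\le C\big(g(s)^2+E_k(g)\big)+4\int\chi\,g\,L_k(\partial_t)g\,dt.$$
*The constant $C$ does not depend on $\tau$, $s$ or $k$.*

*Proof.* Fix $\phi\in C_0^\infty(-1,0)$ with $\phi\ge0$ and $\int\phi=1$. Put
$$h(t)=\int_{t-s}^{t-\tau}\phi,\qquad\text{so that}\qquad 0\le h\le1,\quad h'(t)=\phi(t-\tau)-\phi(t-s).$$
Take $\chi=h$ for odd $n$, and $\chi(t)=\int_t^\infty h$ for even $n$. Then $\chi\ge0$, and $\chi$ vanishes near $[s,\infty)$. Each derivative of $\chi$ of positive order is bounded independently of $\tau$ and $s$.

The identity $gg^{(p)}=(gg^{(p-1)})'-g'(g')^{(p-2)}$ shows by induction that
$$2gg^{(p)}=\sum_{0\le l\le p/2}\kappa_{p,l}\,\partial_t^{\,p-2l}\big[(g^{(l)})^2\big].$$
The $\kappa_{p,l}$ are absolute constants, with $\kappa_{2l,l}=2(-1)^l$, and $\kappa_{p,0}=1$ for $p\ge1$.

Write $L_k(X)=\sum_{p=0}^{2m}c_pX^p$, so that $|c_p|\le C(1+k)^{2m-p}$. Integration by parts gives
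$$2\int\chi\,g\,L_k(\partial_t)g=\sum_{0\le2l\le p\le2m}(-1)^pc_p\,\kappa_{p,l}\int\chi^{(p-2l)}(g^{(l)})^2.\tag{7}$$
Let $E=E_k(g)$. We sort the terms of (7) into three groups.

*Terms with $p=2l$.* If $n$ is even or $l=0$, the term equals $2\sigma_l\int\chi\,(g^{(l)})^2\ge0$ by (5). Otherwise $0\le\chi\le1$ and $l\ge1$, so the term is $O(E)$ by (6).

*Terms with $p>2l$, where $l\ge1$ or $k>\lambda$.* Here $\chi^{(p-2l)}$ is bounded, so these terms are $O(E)$ by (6).

If $k>\lambda$, there are no other terms, so (7) is at least $-CE$. Also $g(\tau)^2\le\int(g^2+g'^2)\le CE$ by (6). This proves the lemma for $k>\lambda$.

*Terms with $p>0$ and $l=0$, where $k\le\lambda$.* Their sum is $J=\int g^2\sum_{p\ge1}(-1)^pc_p\chi^{(p)}$. For odd $n$, we have $c_1=-\sigma_1$ and $\chi'=h'$. For even $n$, we have $c_1=0$, $c_2=-\sigma_1$ and $\chi''=-h'$. In both cases the inner sum is $\sigma_1h'$ plus a linear combination of higher derivatives of $h$. Hence
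$$J=\int g(t)^2\big(\psi(t-\tau)-\psi(t-s)\big)\,dt,$$
where $\psi$ is $\sigma_1\phi$ plus a linear combination of derivatives of $\phi$. In particular $\int\psi=\sigma_1\ge1$. Also $|\psi|\le C$, because $k\le\lambda$.

By (6) with $l=1$, we have $|g(t)-g(t')|\le C\sqrt E$ whenever $|t-t'|\le1$. Therefore
$$J=\sigma_1\big(g(\tau)^2-g(s)^2\big)+O\big((|g(\tau)|+|g(s)|)\sqrt E+E\big)\ge\tfrac12g(\tau)^2-Cg(s)^2-CE.$$
The other two groups contribute at least $-CE$, and the lemma follows. ∎

Define
$$M_u(r)=r^{-2\lambda}\int_{S^{n-1}}u(r\omega)^2\,d\omega=\sum_Yg_Y(\log r)^2.$$
Let $0<r<R$. Apply Lemma 3 with $\tau=\log r$ and $s=\log R$, sum over $Y$, and use (4). For all $u\in C_0^\infty(\mathbb R^n\setminus\{0\})$ we obtain
$$M_u(r)\le C\big(M_u(R)+[u,|z|^{-\varepsilon}u]\big)+4[u,wu].\tag{8}$$
The weight $w=|z|^{-\varepsilon}\chi(\log|z|)$ is smooth away from the origin and vanishes in a neighbourhood of $\{|z|\ge R\}$.

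## 3. Polyharmonic functions near the boundary

**Proposition 4.** *Let $x\in\Omega$ and $R\ge d(x)/8$. If $u\in H(\Omega)$ is $m$-harmonic in $\Omega\cap B(x,R)$, then*
$$|\nabla^iu(x)|\le C\,d(x)^{\lambda-i}\,\Phi(R)^{1/2}\,\|u\|,\qquad0\le i\le\lambda.$$

*Proof.* Place the origin at a point of $\partial\Omega$ nearest to $x$. Then $\Omega\subset B_D\setminus\{0\}$. For fixed $r$, the quantity $M_u(r)$ is continuous in $u\in H(\Omega)$, by the trace theorem for a sphere.

**Step 1.** *Every $u\in H(\Omega)$ satisfies*
$$M_u(r)\le C\Phi(r)\|u\|^2\qquad(r>0).\tag{9}$$

We may assume $u\in C_0^\infty(\Omega)$ and $r<D$. We claim that
$$\iint e^{\varepsilon t}(\partial_tv)^2\,d\omega\,dt=\int|z|^{-2m}(z\cdot\nabla u-\lambda u)^2\,dz\le C\|u\|^2.\tag{10}$$
For even $n$, this follows from (4) with $\chi=1$ and (6) with $l=1$. For odd $n$, it follows from Hardy's inequality
$$\big\||z|^{-l}\nabla^{m-l}u\big\|_{L^2}\le C\|u\|\qquad(0\le l\le m,\ n\text{ odd}).\tag{11}$$
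To prove (11), let $f\in C_0^\infty(\Omega)$ and integrate $\operatorname{div}(z|z|^{-2l})=(n-2l)|z|^{-2l}$ against $f^2$. This gives
$$|n-2l|\,\big\||z|^{-l}f\big\|_{L^2}\le2\big\||z|^{1-l}\nabla f\big\|_{L^2}.$$
Since $n-2l$ never vanishes, we can iterate. By density, (11) holds on $H(\Omega)$.

Now $v=0$ for $t\ge\log D$. So (10) and the Cauchy–Schwarz inequality give
$$M_u(r)\le C\|u\|^2\int_{\log r}^{\log D}e^{-\varepsilon t}\,dt\le C\Phi(r)\|u\|^2.$$

**Step 2.** *For any $R>0$, if $u\in H(\Omega)$ is $m$-harmonic in $\Omega\cap B_R$, then*
$$M_u(r)\le C\Phi(R)\|u\|^2\qquad(r>0).\tag{12}$$

By (9), only $r<R$ needs proof. For $\delta>0$, put $\Omega_\delta=\Omega\setminus\overline{B_\delta}$ and $V_\delta=H(\Omega_\delta\cap B_R)$.

We first prove (12) for functions $u\in H(\Omega_\delta)$ with $u\perp V_\delta$. The weights in (8) are smooth on $\overline{\Omega_\delta}$, so (8) holds for $u$ by density. Its last term vanishes, because $wu\in V_\delta$. In view of (9), it remains to show that
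$$[u,|z|^{-\varepsilon}u]\le C\Phi(R)\|u\|^2.$$
We may assume $R<D$, since otherwise $u\in V_\delta$ and so $u=0$.

For even $n$, the inequality holds because $\Phi(R)\ge\log2$. For odd $n$, fix $\eta\in C_0^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$, and put $\theta(z)=(1-\eta(z/R))/|z|$. Then $(|z|^{-1}-\theta)u\in V_\delta$ and $|\nabla^l\theta|\le CR^{-1}|z|^{-l}$ for $l\le m$. By (11),
$$[u,|z|^{-1}u]=[u,\theta u]\le\|u\|\,\|\theta u\|\le CR^{-1}\|u\|^2.$$

Now let $u$ be as in the statement of Step 2. Given $\varphi\in C_0^\infty(\Omega)$, choose $\delta$ with $\varphi\in H(\Omega_\delta)$, and let $P$ be the orthogonal projection onto $V_\delta$. We have just proved (12) for $\varphi-P\varphi$. Since $Pu=0$, we have $\|\varphi-P\varphi-u\|\le\|\varphi-u\|$. Letting $\varphi\to u$ proves (12).

**Step 3.** Return to the hypotheses of the proposition, and let $d=d(x)=|x|$. Then
$$M_u(r)\le C\Phi(R)\|u\|^2\qquad\text{for all }r\ge d/2.$$
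If $R<2d$, this follows from (9). If $R\ge2d$, it follows from (12), because $B_{R/2}\subset B(x,R)$.

Apply (3) in $B(x,d/8)$ to get
$$|\nabla^iu(x)|^2\le Cd^{-n-2i}\int_{d/2}^{2d}r^{2\lambda+n-1}M_u(r)\,dr\le Cd^{2\lambda-2i}\Phi(R)\|u\|^2.\qquad∎$$

The case $i=\lambda$ also reproves the main result of [2]: if $u\in H(\Omega)$ and $(-\Delta)^mu\in C_0^\infty(\Omega)$, then $\nabla^\lambda u$ is bounded.

## 4. Proof of Theorem 1

Let $U\subset\Omega$ be open, and let $(e_\nu)$ be an orthonormal basis of the orthogonal complement of $H(U)$ in $H(\Omega)$. For $x\in U$ and any multi-index $\alpha$,
$$\sum_\nu|\partial^\alpha e_\nu(x)|^2=\sup\big\{|\partial^\alpha u(x)|^2:\ u\in H(\Omega),\ \Delta^mu=0\text{ in }U,\ \|u\|\le1\big\}.\tag{13}$$
By (3) and Poincaré's inequality, this is locally bounded in $U$. By Cauchy–Schwarz and Arzelà–Ascoli, the series $\sum_\nu e_\nu(x)e_\nu(y)$ therefore converges locally uniformly on $U\times U$, together with all its derivatives.

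For $f,g\in C_0^\infty(U)$, Parseval's identity gives
$$\int g\,\mathcal G_\Omega f=[\mathcal G_\Omega f,\mathcal G_\Omega g]=\sum_e\int fe\int ge,$$
where $e$ runs over any orthonormal basis of $H(\Omega)$. The same holds with $U$ in place of $\Omega$. Adjoin the $e_\nu$ to an orthonormal basis of $H(U)$ and subtract the two identities. The result is
$$G(x,y)-G_U(x,y)=\sum_\nu e_\nu(x)e_\nu(y)\qquad\text{on }U\times U.$$

Now fix $x,y\in\Omega$, and put $U_x=\Omega\cap B(x,\rho/8)$ and $U_y=\Omega\cap B(y,\rho/8)$. Suppose that $U\supset U_x\cup U_y$. Differentiate the series, apply Cauchy–Schwarz, and bound (13) at $x$ and at $y$ by Proposition 4 with $R=\rho/8$. We obtain
$$|\nabla_x^i\nabla_y^j(G-G_U)(x,y)|\le Cd(x)^{\lambda-i}d(y)^{\lambda-j}\Phi(\rho)=CWF(\rho).\tag{14}$$
Direct differentiation also gives
$$|\nabla^{i+j}\Gamma_D(z)|\le CF(|z|)\qquad(0<|z|\le D).\tag{15}$$

**Case 1: $|x-y|\ge\rho/4$.** Take $U=U_x\cup U_y$. The two sets are disjoint, so $H(U)$ is the orthogonal sum of $H(U_x)$ and $H(U_y)$. Hence $G_U=0$ on $U_x\times U_y$, and (14) gives (2). Since $W\le1$ and $F(|x-y|)\le CF(\rho)$, inequality (1) follows from (2) and (15).

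**Case 2: $|x-y|<\rho/4$.** By symmetry we may assume $\rho=d(x)$. Then $d(y)\ge3\rho/4$, so $c\le W\le1$. Take $U=B(x,\rho)$. By scaling,
$$G_U(x',y')-\Gamma_\rho(x'-y')=\rho^{2m-n}S_0\Big(\frac{x'-x}\rho,\frac{y'-x}\rho\Big),$$
where $S_0(x',y')=G_{B_1}(x',y')-\Gamma_1(x'-y')$ is a fixed smooth function on $B_1\times B_1$. Hence
$$\big|\nabla_x^i\nabla_y^j\big(G_U(x,y)-\Gamma_\rho(x-y)\big)\big|\le C\rho^q\le CF(\rho).\tag{16}$$
Here $U$ and $\rho$ are held fixed when differentiating, and the last step uses $\rho\le D$.

For odd $n$, $\Gamma_D-\Gamma_\rho=0$. For even $n$, it is the polynomial $C_{m,n}|z|^{2m-n}\log(D/\rho)$, whose derivatives of order $i+j$ are $O(F(\rho))$ for $|z|\le\rho$. Thus (14) and (16) give (1). Since $W\ge c$, inequality (2) follows from (1) and (15). ∎

## 5. The logarithm in even dimensions

This section is not needed for Theorem 1. Throughout it, $n$ is even.

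**Proposition 5.** *Let $\Omega=B_1\setminus\{0\}$ and $0\le i,j\le\lambda$. Let $K_r$ be the ball of radius $r/2$ centred at $(r,0,\dots,0)$. For $0<r<e^{-2}$,*
$$r^{-2n}\iint_{K_r\times K_r}|\nabla_x^i\nabla_y^jG|\,dx\,dy\ge c\,r^q\log\frac1r.$$

The mean over $K_r\times K_r$ of the right side of (f) is $O(r^q)$. So (f) fails, even with a constant depending on $\Omega$. The mean of the right side of (f′) is $O(r^q\log\frac1r)$, so (f′) has the correct order here.

*Proof.* Let $T=\log(1/r)$. Fix $\zeta\in C_0^\infty(0,2)$ with $\zeta=1$ on $[\frac12,\frac32]$, and put
$$u(z)=z_1^\lambda\,\zeta\big(T^{-1}\log(1/|z|)\big).$$
This function is supported in $\{e^{-2T}<|z|<1\}$ and equals $z_1^\lambda$ on $K_r$. Since $\lambda<m$, every nonzero term of $\nabla^mu$ contains a derivative of $\zeta$. Hence $|\nabla^mu|\le CT^{-1}|z|^{-n/2}$, and $\|u\|^2\le C/T$.

Choose $\varphi\in C_0^\infty(K_r)$ with $\int\varphi=1$ and $|\nabla^l\varphi|\le Cr^{-n-l}$ for $l\le\lambda$. Put $f=\partial_1^\lambda\varphi$. Then $|[\mathcal G_\Omega f,u]|=|\int fu|=\lambda!$. By Cauchy–Schwarz,
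$$cT\le\|\mathcal G_\Omega f\|^2=\iint G(x,y)f(x)f(y)\,dx\,dy\le Cr^{-2n-q}\iint_{K_r\times K_r}|\nabla_x^i\nabla_y^jG|\,dx\,dy.$$
In the last step we integrated by parts $i$ times in $x$ and $j$ times in $y$. This is legitimate because $S$ is smooth, $\Gamma_D\in W^{2m-1,1}_{\rm loc}$, and $i+j<2m$. ∎

The derivation of (f) in [1] uses the inequality
$$\big\||z-Q|^{-m}u\big\|_{L^2}\le A\|u\|\qquad(Q\in\partial\Omega,\ u\in H(\Omega)).\tag{17}$$
For odd $n$ this is (11). For even $n$ it fails in general, as the functions $u$ in the last proof show. When it does hold, our argument removes the diameter from (f′).

**Proposition 6.** *If (17) holds, then*
$$|\nabla_x^i\nabla_y^jG(x,y)|\le C(m,n,A)\,W\rho^q\log\Big(2+\frac{\min\{d(x),d(y)\}}{|x-y|}\Big).$$

*Proof.* Let constants depend on $A$. With the origin at $Q$, (17) says that $\|v\|_{L^2}\le A\|u\|$. By (10),
$$M_u(r)\le2\|v\|_{L^2}\|\partial_tv\|_{L^2}\le C\|u\|^2.$$
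So (9) holds with $\Phi$ replaced by $1$. The proofs of (12), Proposition 4 and (14) then apply with the same replacement.

In Case 1 of Section 4, (14) now gives the claim. In Case 2, (14) and (16) give
$$|\nabla_x^i\nabla_y^jG|\le C\rho^q+|\nabla^{i+j}\Gamma_\rho(x-y)|\le C\rho^q\log\frac{\rho}{|x-y|}.$$
In that case $W\ge c$ and $\rho\le\frac43\min\{d(x),d(y)\}$, so the claim follows. ∎

Even under (17), the $2$ in this logarithm cannot be replaced by the $1$ of (f). Take $m=1$, $n=2$ and a circular sector of opening $3\pi/2$ with vertex $0$. This is a Lipschitz domain, so (17) holds. For fixed $y$, $G(x,y)$ is comparable to $|x|^{2/3}$ as $x\to0$ along the bisector, whereas (f) would give $O(|x|)$.
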